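\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Interior estimates via isothermal coordinates]{Interior estimates for Monge-Amp\`ere type fourth order equations via isothermal coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{35J30, 35J96, 35B45, 35B65}
\keywords{Monge-Amp\`ere equation, fourth order equation, affine maximal surface, Abreu's equation, isothermal coordinates}

\begin{abstract}
We give a short proof of the interior estimate of Wang and Zhou for homogeneous fourth order equations of Monge-Amp\`ere type in dimension two. In isothermal coordinates of the Hessian metric, a function of the determinant is harmonic, so all derivatives of the determinant are bounded at once. An elementary lower bound for the Jacobian at one point then finishes the proof. We use neither a modulus of convexity nor any regularity theory for equations with rough coefficients.
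\end{abstract}

\maketitle

\section{Introduction}

This note concerns smooth convex solutions, on a plane domain, of
\begin{equation}\label{eq}
U^{ij}w_{ij}=0.
\end{equation}
Here $U=\{U^{ij}\}$ denotes the cofactor matrix of $D^2u$, and
\begin{equation}\label{w}
w=\begin{cases}
(\det D^2u)^{\theta-1}, & \theta\neq 1,\\[3pt]
\log\det D^2u, & \theta=1.
\end{cases}
\end{equation}
The exponent $\theta=\frac14$ corresponds to affine maximal surfaces \cite{TW}, and $\theta=0$ to toric K\"ahler metrics of zero scalar curvature \cite{Ab}.

Wang and Zhou \cite[Theorem 1.1]{WZ} proved the following interior estimate, which they stated for $\theta\in[0,1]$ and $k=4$. Our purpose is to give a simpler proof.

\begin{theo}\label{main}
Let $\theta\in\mathbb R$, and let $u$ be a smooth convex solution of \eqref{eq} on a convex domain $\Omega\subset\mathbb R^2$, with
\begin{equation}\label{det}
0<\lambda\leq\det D^2u\leq\Lambda.
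\end{equation}
Then for every $\Omega'\Subset\Omega$, every integer $k\geq0$ and every $\alpha\in(0,1)$,
$$\|u\|_{C^{k,\alpha}(\Omega')}\leq C,$$
where $C$ depends only on $k$, $\sup_\Omega|u|$, $\lambda$, $\Lambda$, $\theta$ and $\dist(\Omega',\partial\Omega)$.
\end{theo}

In the earlier proofs the main effort goes into the continuity of $\det D^2u$. Trudinger and Wang \cite{TW} obtain it from the theory of Caffarelli and Guti\'errez \cite{CG}. Wang and Zhou avoid that theory by making a partial Legendre transform and proving a weighted $W^{1,3}$-estimate for the resulting quasilinear equation. Later L.~Wang \cite{W} observed that the same transform takes the linearized Monge-Amp\`ere equation to a uniformly elliptic equation in divergence form. This gives the shortest earlier route to Theorem \ref{main} that we know. It rests on three a priori estimates: Heinz's bound for the modulus of convexity \cite{H1}, Liu's lemma that the transformed domain contains a ball of definite size \cite{Li}, and the De Giorgi-Nash-Moser H\"older estimate. These are followed by a Schauder bootstrap for the quasilinear equation.

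We use none of these three estimates. We parametrize a disc in $\Omega$ by a map $X$ which is conformal for the metric $u_{ij}dx_idx_j$. With $\rho=\sqrt{\det D^2u}\circ X$, the problem becomes
\begin{equation}\label{sys}
\Delta\big(\rho^{2\theta-1}\big)=0,\qquad \dv(\rho\nabla X)=0,
\end{equation}
where $\rho^{2\theta-1}$ is replaced by $\log\rho$ if $\theta=\frac12$. The first equation involves no unknown coefficient, and it bounds all derivatives of $\rho$. The second is then a linear equation with controlled smooth coefficients, and it bounds all derivatives of $X$. It only remains to bound the Jacobian of $X$ from below at the center, which we do directly. Besides textbook facts on the Laplace and Cauchy-Riemann operators, the only result quoted is the existence of $X$. That result is qualitative and holds for every smooth metric.

The ingredients have a long history. The reduction \eqref{sys} is due to Donaldson \cite[Observations 1, 2 and 4]{D2}, who used it to construct local solutions; for $\theta=\frac14$ it is essentially the representation of Chern and Terng \cite{CT}. Sun, Xing and Xu \cite{SXX} recently used the same harmonic function to prove a Bernstein theorem for complete Hessian metrics. Estimating solutions of the second order Monge-Amp\`ere equation through the Jacobian of an isothermal parametrization is the method of Lewy and Heinz, see \cite{H2, S}. From it we take the Courant-Lebesgue argument and the similarity principle of Carleman, Bers and Vekua, both proved below in the form needed. Our contribution is to combine the two approaches. Because the system \eqref{sys} is triangular, every linear combination of the components of $X$ solves one linear equation whose coefficients are already estimated, and the Jacobian bound becomes elementary.

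\begin{rem}
(1) The proof also shows that the upper bound in \eqref{det} can be dropped, see Remark \ref{noL}.

(2) For $0\le\theta\le\frac14$, Theorem \ref{main} and the determinant estimates of \cite{TW, Z} give the Bernstein theorem as explained in \cite{WZ}. We do not change that deduction, and we do not treat the separate results of \cite{WZ} on inhomogeneous equations and higher dimensions.
\end{rem}

We derive \eqref{sys} in Section \ref{s-eq}, estimate $X$ from above and below in Section \ref{s-grad}, and return to $u$ in Section \ref{s-proof}.

\section{The homogeneous equation on the conformal disc}

We write $B_r=\{|x|<r\}$ for discs in the $x$-plane, and $\D_r=\{|z|<r\}$, $\D=\D_1$ for discs in the plane of $z=\xi+i\eta$. The symbol $D$ refers to $x$, while $\nabla$, $\dv$ and $\Delta$ are the Euclidean operators in $(\xi,\eta)$.

In Sections \ref{s-eq} and \ref{s-grad}, $u$ is a smooth convex solution of \eqref{eq} on $B_2$ satisfying \eqref{det} and $|u|\leq M$. By convexity, $|Du|\leq2M$ on $\overline{B_1}$, and so
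\begin{equation}\label{mass}
\int_{B_1}\tr D^2u\,dx=\int_{\partial B_1}u_\nu\leq4\pi M.
\end{equation}
Positive constants $c$, $C$, $K$ depend only on $M$, $\lambda$, $\Lambda$, $\theta$ and on any parameters displayed.

\subsection{The new equations under isothermal coordinates}\label{s-eq}

We recall the classical existence theorem.

\begin{lem}\label{iso}
For every smooth Riemannian metric $g$ on $B_2$, there is a smooth orientation preserving diffeomorphism $X:\D\to B_1$ such that $X(0)=0$ and $X^*g=\mu\,(d\xi^2+d\eta^2)$ for some positive function $\mu$.
\end{lem}

Indeed, local isothermal coordinates \cite{Ch} make $(B_2,g)$ a Riemann surface, which is equivalent to $\D$ or $\mathbb C$ by uniformization \cite[Chapter 10]{Ah}. The image of $B_1$ is a bounded simply connected plane domain, and the Riemann mapping theorem applies to it.

Take $g=u_{ij}dx_idx_j$. Let $A=(X_\xi,X_\eta)$ be the Jacobian matrix of $X$, with $|A|^2=\tr AA^T$, and set
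$$J=\det A>0,\qquad \rho=\sqrt{\det D^2u}\circ X,\qquad
h=\begin{cases}\rho^{2\theta-1},&\theta\neq\frac12,\\[2pt] \log\rho,&\theta=\frac12.\end{cases}$$
The conformality of $X$ reads $A^T(D^2u\circ X)A=\mu I$. Taking determinants gives $\mu=\rho J$. Since $U=(\det D^2u)(D^2u)^{-1}$, it follows that
\begin{equation}\label{U}
U\circ X=\frac{\rho}{J}\,AA^T.
\end{equation}

\begin{prop}\label{new}
The function $h$ is harmonic in $\D$. For every unit vector $e\in\mathbb R^2$, the function $f=e\cdot X$ satisfies
\begin{equation}\label{lin}
\Delta f+\nabla\log\rho\cdot\nabla f=0\quad\text{in }\D.
\end{equation}
Moreover,
\begin{equation}\label{energy}
\int_\D|A|^2\,d\xi d\eta\leq E:=\frac{4\pi M}{\sqrt\lambda}.
\end{equation}
\end{prop}

\begin{proof}
Let $v\in C^\infty(B_1)$ and $\varphi\in C_0^\infty(B_1)$. Since $\nabla(v\circ X)=A^T(Dv\circ X)$ and $dx=J\,d\xi d\eta$, formula \eqref{U} gives
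$$\int_{B_1}U^{ij}v_i\varphi_j\,dx=\int_\D\rho\,\nabla(v\circ X)\cdot\nabla(\varphi\circ X)\,d\xi d\eta.$$
The cofactor matrix is divergence free. Hence $U^{ij}v_{ij}=0$ implies
$$\dv\big(\rho\,\nabla(v\circ X)\big)=0.$$
The choice $v=e\cdot x$ gives \eqref{lin}. The choice $v=w$ gives $\Delta h=0$, because for every $\theta$ both $\rho\nabla(w\circ X)$ and $\nabla h$ are nonzero constant multiples of $\rho^{2\theta-2}\nabla\rho$.

Finally, $\tr U=\tr D^2u$ in dimension two. Taking the trace in \eqref{U}, we get $\int_\D\rho|A|^2\,d\xi d\eta=\int_{B_1}\tr D^2u\,dx$, and \eqref{energy} follows from \eqref{mass}.
\end{proof}

\subsection{The interior estimates of \eqref{lin}}\label{s-grad}

The upper bounds are immediate. By \eqref{det}, the harmonic function $h$ takes values in a fixed compact interval, on which $\rho$ and $\log\rho$ are smooth functions of $h$. The derivative estimates for harmonic functions give
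\begin{equation}\label{up1}
\|\rho\|_{C^k(\D_s)}+\|\log\rho\|_{C^k(\D_s)}\leq C(k,s),\qquad k\geq0,\ \ 0<s<1.
\end{equation}
Thus \eqref{lin} is the Laplace equation with a drift whose derivatives are all locally bounded. As $|X|<1$, the interior Schauder estimate \cite[Corollary 6.3]{GT}, applied to $f$ and its derivatives, gives
\begin{equation}\label{up2}
\|X\|_{C^k(\D_s)}\leq C(k,s),\qquad k\geq0,\ \ 0<s<1.
\end{equation}

We now prove the lower bound.

\begin{lem}\label{low}
We have $J(0)\geq c$.
\end{lem}

\begin{proof}
Fix a unit vector $e$ and let $f=e\cdot X$, so that $\nabla f=A^Te$. It suffices to prove $|\nabla f(0)|\geq c$ with $c$ independent of $e$, since both singular values of $A(0)$ are then at least $c$.

\smallskip
{\it Step 1: $|\nabla f|\geq\frac12$ at a point not too close to $\partial\D$.} Let $z_0=X^{-1}(e/2)$ and $t=|z_0|$. We claim that
\begin{equation}\label{r}
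t\leq r:=\big(1+\exp(-8\pi E)\big)^{-1}<1.
\end{equation}
Since $r>\frac12$, we may assume $t>\frac12$. The preimage under $X$ of the segment $[0,e/2]$ is a curve joining $0$ to $z_0$, on which $|X|\leq\frac12$. For $1-t<\tau<t$, the circle $\Gamma_\tau=\{|z-z_0|=\tau\}$ meets this curve and also leaves $\D$. Because $X$ is a homeomorphism onto $B_1$, we have $|X(z)|\to1$ as $|z|\to1$. So $X(\Gamma_\tau\cap\D)$ has length at least $\frac12$, and
$$\frac14\leq\Big(\int_{\Gamma_\tau\cap\D}|A|\,|dz|\Big)^2\leq2\pi\tau\int_{\Gamma_\tau\cap\D}|A|^2\,|dz|.$$
Divide by $\tau$ and integrate over $(1-t,t)$. By \eqref{energy} we obtain $\log\frac{t}{1-t}\leq8\pi E$, which is \eqref{r}.

Now $f(0)=0$ and $f(z_0)=\frac12$. By the mean value theorem, there is a point $z_1$ with
$$|z_1|\leq r,\qquad|\nabla f(z_1)|\geq\tfrac12.$$

\smallskip
{\it Step 2: from $z_1$ to the origin.} Let $s=\frac{1+r}2$ and $\psi=f_\xi-if_\eta$. Since $A$ is invertible, $|\psi|=|\nabla f|$ never vanishes. Hence $a=\psi_{\bar z}/\psi$ is smooth in $\D$, and by \eqref{lin} and \eqref{up1},
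$$|a|=\frac{|\Delta f|}{2|\nabla f|}\leq\frac12|\nabla\log\rho|\leq C\quad\text{in }\D_s.$$
Its Cauchy transform
$$\omega(z)=\frac1\pi\int_{\D_s}\frac{a(\zeta)}{z-\zeta}\,dm(\zeta),$$
where $m$ is Lebesgue measure, satisfies $\omega_{\bar z}=a$ and $|\omega|\leq4\sup_{\D_s}|a|\leq C$ in $\D_s$. Therefore $\Psi=\psi\exp(-\omega)$ is holomorphic and has no zeros in $\D_s$. By \eqref{up2} and Step 1, there is a constant $K$ such that $|\Psi|\leq K$ in $\D_s$ and $|\Psi(z_1)|\geq K^{-1}$.

The function $\log(K/|\Psi|)$ is thus harmonic and nonnegative in $\D_s$. The classical Harnack inequality gives
$$\log\frac K{|\Psi(0)|}\leq\frac{s+r}{s-r}\,\log\frac K{|\Psi(z_1)|}\leq\frac{s+r}{s-r}\,\log K^2.$$
Since $|\omega(0)|\leq C$, we conclude that $|\nabla f(0)|=|\psi(0)|\geq c$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s-proof}

\begin{proof}
First let $u$ be a solution on $B_2$ as above. Up to sign, the entries of $U$ are the second derivatives of $u$. Differentiate \eqref{U} repeatedly by the chain rule
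$$Dv\circ X=(A^T)^{-1}\nabla(v\circ X).$$
This expresses each entry of $D^ku\circ X$, $k\geq2$, as a universal polynomial in $J^{-1}$, $\rho$ and the derivatives of $\rho$ and $X$. Evaluating at $z=0$ and using \eqref{up1}, \eqref{up2} and Lemma \ref{low}, we obtain
\begin{equation}\label{point}
|D^ku(0)|\leq C(k).
\end{equation}
This also holds for $k=0,1$, since $|u(0)|\leq M$ and $|Du(0)|\leq2M$.

In the general case, let $\delta=\min\{1,\dist(\Omega',\partial\Omega)\}$. The set $\Omega_\delta=\{p:p+B_\delta\subset\Omega\}$ is convex and contains $\Omega'$. For $p\in\Omega_\delta$, the function
$$x\mapsto\frac4{\delta^2}\,u\Big(p+\frac\delta2x\Big)$$
satisfies \eqref{eq} and \eqref{det} on $B_2$, and is bounded by $M=4\delta^{-2}\sup_\Omega|u|$. By \eqref{point}, the derivatives of $u$ of order at most $k+1$ are bounded on $\Omega_\delta$ by a constant $C$ with the stated dependence. In particular,
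$$|D^ku(p)-D^ku(q)|\leq C\min\{1,|p-q|\}\leq C|p-q|^\alpha,\qquad p,q\in\Omega_\delta.$$
This proves the theorem.
\end{proof}

\begin{rem}\label{noL}
The constant $\Lambda$ entered only through \eqref{up1}, for which an upper bound of $\rho$ on each $\D_s$ is enough. Such a bound follows from the other hypotheses. Since $2\sqrt{\det D^2u}\leq\tr D^2u$, \eqref{mass} gives a point $x_*\in B_{1/2}$ at which $\sqrt\lambda\leq\sqrt{\det D^2u}\leq8M$. The proof of \eqref{r}, with $x_*$ in place of $e/2$, shows that $|X^{-1}(x_*)|\leq r$, and $r$ depends only on $M$ and $\lambda$. Now apply Harnack's inequality to $h$ if $\theta\neq\frac12$, and to $h-\log\sqrt\lambda$ if $\theta=\frac12$. It bounds $\rho$ on $\D_s$ in terms of $M$, $\lambda$, $\theta$ and $s$. Hence Theorem \ref{main} holds assuming only $\det D^2u\geq\lambda$, with $C$ independent of $\Lambda$. For upper bounds of the determinant by the maximum principle when $\theta=\frac14$ or $0$, see \cite{TW, D1}.
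\end{rem}

\end{document}
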